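\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=2.5cm,vmargin=3.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rk}{\mathbb{R}^k}
\newcommand{\Rnk}{\mathbb{R}^{n-k}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\us}{u^\sigma}
\newcommand{\Os}{\Omega^\sigma}
\newcommand{\sobo}{W^{1,1}_{0,y}}
\newcommand{\Ft}{\tilde F}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Rigidity for the Steiner rearrangement]{A short proof of rigidity for the Steiner rearrangement in any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

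\begin{abstract}
We give a short proof of Capriani's theorems on the P\'olya--Szeg\H{o} inequality for the Steiner rearrangement in codimension $k$ and on its equality cases, for Sobolev and $BV$ functions. All codimensions are treated at once, without using the case $k=1$. The proof also shows that the symmetry of $BV$ extremals requires no assumption on the growth of the integrand or on its recession function.
\end{abstract}
\maketitle

\section{Introduction}

A rearrangement inequality often shows that a variational problem has a symmetric minimizer; see \cite{PS,Ka}. To conclude that every minimizer is symmetric, one has to know when the inequality is an equality.

For the Schwarz rearrangement this question was answered by Brothers and Ziemer \cite{BZ}: an extremal of the P\'olya--Szeg\H{o} inequality is symmetric up to a translation, provided that its distribution function is absolutely continuous. Other proofs are given in \cite{FV,BF}, and $BV$ functions are treated in \cite{CF02}.

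For the Steiner symmetrization the inequalities can be obtained by polarization \cite{BS}. The equality cases for the perimeter were studied by Chleb\'ik, Cianchi and Fusco \cite{CCF} in codimension $1$, and by Barchiesi, Cagnetti and Fusco \cite{BCF} in any codimension; see \cite{CCDM,Pe} for later developments. For functions, Cianchi and Fusco \cite{CF} proved the symmetry of extremals in codimension $1$, under assumptions on the critical set and on the domain. Capriani \cite{Ca} extended their results to any codimension $k$. His proof uses formulae for the derivatives of the distribution function and Vol'pert's theorem on the sections of reduced boundaries. It ends by applying the theorems of \cite{CF} in each of the $k$ directions of symmetrization.

Here we prove Capriani's theorems directly. Let $L(x,t)$ and $Q(x,t)$ be the volume and the first moment of the set $\{y\in\Rk:u(x,y)>t\}$. Both depend linearly on the characteristic function of the subgraph of $u$, so they are $BV$ functions. If $u$ is an extremal, then almost everywhere on $\{\partial_tL<0\}$ this set is a ball and
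\[
\nabla Q=\frac QL\otimes\nabla L .
\]
The $t$-component of this identity shows that the barycentre $Q/L$ does not depend on $t$. It is therefore the barycentre $c(x)$ of the section of the domain. The assumptions on the domain make $c$ a Sobolev function, and the $x$-components of the identity give $\nabla c=0$.

Several ideas are borrowed. The passage to the subgraph comes from \cite{CF,Ca}, and the use of the isoperimetric and Jensen inequalities on sections from \cite{CCF,BCF,Ca}. Barycentres, and the remark that their derivative vanishes because a sphere has its mean at its centre, appear in \cite{BCF} and \cite[Section 5]{Ca}. We believe that the plan of treating $t$ before $x$ goes back to \cite{CF}. A vector measure built from the distribution function, like the one in Lemma~\ref{lem:sym}, was used by Perugini \cite{Pe} for a short proof of the perimeter inequality in codimension $1$.

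The simplification comes from working only with $L$, $Q$ and the disintegration of one measure. We use no earlier result on rearrangements, no fine description of the boundary of the subgraph and no regularity theorem for barycentres. Since $DL$ is never written as an integral over level surfaces, the coarea irregular functions of Almgren and Lieb \cite{AL} need no separate treatment. Moreover, strict convexity is used only where $\partial_tL<0$, and this allows us to drop the assumptions on the recession function from the symmetry result in $BV$.

Section~\ref{sec:statements} contains the statements and Section~\ref{sec:background} the standard tools. The theorems for Sobolev functions are proved in Section~\ref{sec:sobolev}. Section~\ref{sec:bv} adds the few arguments needed in $BV$.

\section{Statement of the main results}\label{sec:statements}

Let $1\le k<n$ and write $z=(x,y)\in\Rnk\times\Rk$. We denote by $|E|$ the Lebesgue measure of $E$ and by $\omega_k$ the volume of the unit ball of $\Rk$. The words \emph{a.e.}, \emph{null} and \emph{equivalent} refer to Lebesgue measure, unless another measure is named.

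Let $\Omega\subset\Rn$ be open, let $\Omega'$ be its projection on $\Rnk$, and set
\[
C=\Omega'\times\Rk,\qquad \Omega_x=\{y:(x,y)\in\Omega\},\qquad \Os=\{(x,y)\in C:\omega_k|y|^k<|\Omega_x|\}.
\]
Functions on $\Omega$ are always extended by zero to $C$, and $u_x=u(x,\cdot)$. For $u\ge0$ and $t\geq 0$ we put
\[
L(x,t)=|\{u_x>t\}|,\qquad M(x)=\esssup u_x\in[0,+\infty].
\]
The \emph{Steiner rearrangement} of $u$ is $\us(x,y)=\inf\{t>0:L(x,t)\le\omega_k|y|^k\}$. It vanishes outside $\Os$ and, since $L(x,\cdot)$ is right-continuous,
\begin{equation}\label{eq:levels}
\us(x,y)>t\quad\Longleftrightarrow\quad\omega_k|y|^k<L(x,t).
\end{equation}
In particular $u_x$ and $\us_x$ are equidistributed. Throughout the paper
\begin{equation}\label{eq:f}
f:\Rnk\times\Rk\to[0,+\infty)\text{ is convex},\quad f(0)=0,\quad f(\xi,\eta)\text{ depends only on $\xi$ and $|\eta|$}.
\end{equation}
We write $u\in\sobo(\Omega)$ if $u\in W^{1,1}(V\times\Rk)$ for every open $V\Subset\Omega'$.

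\begin{theorem}\label{thm:ineq}
If $u\in\sobo(\Omega)$ is non-negative, then $\us\in\sobo(\Os)$ and
\begin{equation}\label{eq:PS}
\int_{\Os}f(\nabla\us)\,dz\le\int_\Omega f(\nabla u)\,dz .
\end{equation}
\end{theorem}

For the equality cases we use the assumptions of \cite{Ca}. The one on $u$ is
\begin{equation}\label{eq:crit}
\bigl|\{(x,y)\in\Omega:\nabla_yu(x,y)=0,\text{ and either }M(x)=0\text{ or }u(x,y)<M(x)\}\bigr|=0 .
\end{equation}
Those on $\Omega$ are
\begin{gather}
\Omega'\text{ is connected, and }\Omega\subset\Omega'\times\{|y|<R\}\text{ for some }R>0,\label{eq:om1}\\
\Omega\text{ has finite perimeter in $C$, and }\mathcal H^{n-1}\bigl(C\cap\partial^*\Omega\cap\{\nu^\Omega_y=0\}\bigr)=0.\label{eq:om2}
\end{gather}
Here $\partial^*\Omega$ is the reduced boundary and $\nu^\Omega$ is its inner normal. Since $D\chi_\Omega=\nu^\Omega\,\mathcal H^{n-1}$ on $\partial^*\Omega$, the last condition says that $|D\chi_\Omega|\ll|D_y\chi_\Omega|$ in $C$. We use it only in this form.

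\begin{theorem}\label{thm:eq}
Let $f$ be strictly convex and let $u\in\sobo(\Omega)$ be non-negative. Assume that the two sides of \eqref{eq:PS} are finite and equal.
\begin{enumerate}
\item[(i)] For a.e.\ $(x,t)$ with $L(x,t)>0$, the set $\{u_x>t\}$ is equivalent to a ball.
\item[(ii)] If $\Omega$ satisfies \eqref{eq:om1} and \eqref{eq:om2}, and \eqref{eq:crit} holds for $(u,\Omega)$ or for $(\us,\Os)$, then there is $c\in\Rk$ such that $u(x,y)=\us(x,y-c)$ a.e.
\end{enumerate}
\end{theorem}

These are Theorems 2.1 and 2.3 of \cite{Ca}, in the numbering of the arXiv version. (There the ball in (i) is written as $\{|y|<R(x,t)\}$, which has to be read up to a translation.) In case (ii) we shall see that $u>0$ a.e.\ in $\Omega$, so $\Omega$ is equivalent to $\Os+(0,c)$. Hence \eqref{eq:crit} holds for both $u$ and $\us$, and we also recover \cite[Proposition 2.4]{Ca}.

We turn to functions of bounded variation. For $v\in BV_\loc$ we write $Dv=\nabla v\,dz+D^sv$, where $D^sv$ is the singular part. With $f_\infty(\zeta)=\lim_{s\to+\infty}f(s\zeta)/s\in[0,+\infty]$, we set
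\[
J_f(v;B)=\int_Bf(\nabla v)\,dz+\int_Bf_\infty\Bigl(\frac{dD^sv}{d|D^sv|}\Bigr)\,d|D^sv| .
\]
We write $u\in BV_{0,y}(\Omega)$ if $u\in BV(V\times\Rk)$ for every open $V\Subset\Omega'$ and $|Du|(C\setminus\Omega)=0$. This class contains $\sobo(\Omega)$, and its elements satisfy $J_f(u;\Omega)=J_f(u;C)$.

\begin{theorem}\label{thm:ineqbv}
If $u\in BV_{0,y}(\Omega)$ is non-negative, then $\us\in BV(V\times\Rk)$ for every open $V\Subset\Omega'$, and
\begin{equation}\label{eq:PSbv}
J_f(\us;\Os)\le J_f(\us;C)\le J_f(u;\Omega).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:eqbv}
Let $f$ be strictly convex and let $u\in BV_{0,y}(\Omega)$ be non-negative. Assume that
\begin{equation}\label{eq:extremal}
J_f(\us;\Os)=J_f(u;\Omega)<+\infty .
\end{equation}
Then statement {\upshape(ii)} of Theorem~\ref{thm:eq} holds. Statement {\upshape(i)} holds as well if $f_\infty(\xi,\eta)$ is finite and, for every $\xi$, strictly increasing in $|\eta|$.
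\end{theorem}

These results contain Theorems 2.5 and 2.6 of \cite{Ca}. There $f$ has linear growth and, in the equality case, $f_\infty$ is both strictly increasing in $|\eta|$ and strictly convex in $\xi$ for $|\eta|=1$.

\section{Background}\label{sec:background}

We call $F:\R^d\to[0,+\infty]$ \emph{sublinear} if it is convex, lower semicontinuous and positively $1$-homogeneous, with $F(0)=0$. Given an $\R^d$-valued Radon measure $\mu=\theta\lambda$ with $\lambda\ge0$, the measure $F(\mu):=F(\theta)\lambda$ does not depend on the choice of $\lambda$. By Reshetnyak's theorem \cite[Theorem 2.38]{AFP}, its mass on an open set is lower semicontinuous under local weak* convergence of $\mu$.

Let $A$ and $Y$ be open subsets of Euclidean spaces, with points $a$ and $y$, and let $\pi:A\times Y\to A$ be the projection. A measure $\mu$ on $A\times Y$ is \emph{locally finite over $A$} if $|\mu|(K\times Y)<+\infty$ for every compact $K\subset A$. Such a measure can be disintegrated \cite[Theorem 2.28 and Corollary 2.29]{AFP} as
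\[
\mu=\lambda\otimes\mu_a,\qquad|\mu|=\lambda\otimes|\mu_a|,
\]
where the $\mu_a$ are finite measures on $Y$. We take for $\lambda$ the sum of $da$ and the singular part of $\pi_\#|\mu|$. Then
\begin{equation}\label{eq:jensen}
F(\pi_\#\mu)\le\pi_\#F(\mu),
\end{equation}
because the two sides have $\lambda$-densities $F(\mu_a(Y))$ and $\int_YF(\mu_a)$, and these are ordered by Jensen's inequality.

If the measures $g\,da\,dy$ and $D_ag$ are locally finite over $A$, then
\begin{equation}\label{eq:fibre}
D\int_Yg(\cdot,y)\,dy=\pi_\#D_ag .
\end{equation}
To see this, test $D_ag$ against $\varphi(a)\psi(y)$ and let the cut-off function $\psi$ increase to $1$.

We also need the slicing theorem \cite[Theorems 3.103 and 3.107]{AFP}, applied to each coordinate of $y$. If $g\in BV_\loc(A\times Y)$, then $g_a=g(a,\cdot)\in BV_\loc(Y)$ for a.e.\ $a$, and
\begin{equation}\label{eq:slice}
|D_yg|=da\otimes|Dg_a|,\qquad\nabla_yg(a,y)=\nabla g_a(y)\quad\text{a.e.}
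\end{equation}
Furthermore, every $g\in BV_\loc$ satisfies \cite[Proposition 3.92]{AFP}
\begin{equation}\label{eq:null}
\nabla g=0\quad\text{a.e.\ in }g^{-1}(N),\qquad\text{for every null set }N\subset\R .
\end{equation}

Put $p(s)=k\omega_k^{1/k}s^{1-1/k}$ for $s>0$ and $p(0)=0$. The isoperimetric theorem \cite[Theorem 14.1]{Ma} states that a set $E\subset\Rk$ with $0<|E|<+\infty$ has perimeter at least $p(|E|)$, with equality only if $E$ is equivalent to a ball. For $k=1$ this is elementary.

Next, fix non-decreasing functions $\phi_j\in C^1(\R)$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/j,+\infty)$. Let $O$ be open and $h\in BV_\loc(O)$. The approximate upper and lower limits $h^\pm$ are finite $|Dh|$-a.e.\ and equal to $h$ a.e. The chain rule \cite[Theorem 3.96]{AFP} reads
\[
D(\phi_j\circ h)=\gamma_j\,Dh,\qquad\gamma_j=\int_0^1\phi_j'\bigl(\vartheta h^++(1-\vartheta)h^-\bigr)\,d\vartheta\ge0 .
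\]
Suppose that the measures $\gamma_j|Dh|$ are locally bounded, uniformly in $j$. Since $\phi_j\circ h\to\chi_{\{h>0\}}$ in $L^1_\loc$, it follows that $\chi_{\{h>0\}}\in BV_\loc(O)$ and that, for every sublinear $F$,
\begin{equation}\label{eq:smooth}
\int_OF(D\chi_{\{h>0\}})\le\liminf_{j\to\infty}\int_O\gamma_j\,F(Dh).
\end{equation}

Finally, for $(\zeta,\tau)\in\Rn\times\R$ we define
\[
F_f(\zeta,\tau)=\begin{cases}|\tau|\,f(\zeta/|\tau|)&\text{if }\tau<0,\\ f_\infty(\zeta)&\text{if }\tau=0,\\ +\infty&\text{if }\tau>0.\end{cases}
\]
This function is sublinear, being the supremum of $e\cdot\zeta+e_0\tau$ over all affine minorants $e\cdot\zeta-e_0$ of $f$. The next two lemmas are classical (for the first, compare \cite[\S4.1.5]{GMS} and \cite[Proposition 2.7]{CF}). We include their proofs.

\begin{lemma}\label{lem:graph}
Let $O\subset\Rn$ be open, let $0\le v\in L^1_\loc(O)$, and let $\chi_v$ be the characteristic function of $\{t<v(z)\}$ in $O\times(0,+\infty)$. Then $v\in BV_\loc(O)$ if and only if $D_z\chi_v$ is a measure, locally finite over $O$. In this case
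\[
J_f(v;O)=\int_{O\times(0,+\infty)}F_f(D\chi_v).
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, $-D_t\chi_v$ is always the image of $\chi_{\{v>0\}}dz$ under $z\mapsto(z,v(z))$. If $D_z\chi_v$ is locally finite over $O$, then \eqref{eq:fibre} gives $\pi_\#D\chi_v=(Dv,-\chi_{\{v>0\}}dz)$. Hence $v\in BV_\loc(O)$. Since $\nabla v=0$ a.e.\ in $\{v=0\}$, \eqref{eq:jensen} gives the inequality ``$\le$''.

Conversely, let $v\in BV_\loc(O)$ and take $h(z,t)=v(z)-t$. Then $Dh=(Dv,-dz)\otimes dt$ and $\int_0^{+\infty}\gamma_j\,dt\le1$. So $\pi_\#\bigl(\gamma_jF(Dh)\bigr)\le F(Dv,-dz)$ for every sublinear $F$. The choice $F=|\cdot|$ shows that \eqref{eq:smooth} applies and that $D\chi_v$ is locally finite over $O$. The choice $F=F_f$ gives ``$\ge$''.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $f$ be strictly convex and let $\nu$ be a finite $\R^{n+1}$-valued measure with total mass $(\bar\zeta,\bar\tau)$, where $\bar\tau<0$. If $\int F_f(\nu)=F_f(\bar\zeta,\bar\tau)$, then $\nu$ is $(\bar\zeta,\bar\tau)$ times a probability measure.
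\end{lemma}

\begin{proof}
Let $\zeta_0=\bar\zeta/|\bar\tau|$. Choose $e,e_0$ so that $g(\zeta)=f(\zeta)-e\cdot\zeta+e_0$ vanishes at $\zeta_0$ and is positive elsewhere. Put $H(\zeta,\tau)=F_f(\zeta,\tau)-e\cdot\zeta-e_0\tau$. For $\tau<0$ we have $H(\zeta,\tau)=|\tau|g(\zeta/|\tau|)$, while $H(\zeta,0)=g_\infty(\zeta)\ge g(\zeta_0+\zeta)$ by convexity. Thus $H\ge0$, and $H$ vanishes only on the ray from the origin through $(\bar\zeta,\bar\tau)$. By assumption $\int H(\nu)=H(\bar\zeta,\bar\tau)=0$, so $d\nu/d|\nu|$ lies on that ray $|\nu|$-a.e.
\end{proof}

\section{The Sobolev case}\label{sec:sobolev}

The auxiliary results of this section will be used again in Section~\ref{sec:bv}, so we state them for a non-negative $u\in BV_{0,y}(\Omega)$. We write
\[
U=\Omega'\times(0,+\infty),\qquad w=(x,t)\in U,\qquad E_w=\{u_x>t\},
\]
and we denote by $P(w)$ the perimeter of $E_w$. We regard $\chi=\chi_u$ and $\chi^\sigma=\chi_{\us}$ as functions of $(w,y)\in U\times\Rk$. For $\alpha=(\xi,\tau)\in\Rnk\times\R$ and $r\in\R$, let
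\[
\Ft(\alpha,r)=F_f\bigl((\xi,re_1),\tau\bigr),
\]
where $e_1$ is a unit vector in $\Rk$. This is the restriction of $F_f$ to a subspace. It is even and convex in $r$, hence non-decreasing for $r\ge0$. By \eqref{eq:f} we have $F_f(D\chi)=\Ft(D_w\chi,|D_y\chi|)$.

For $V\Subset\Omega'$ open, Lemma~\ref{lem:graph} with $f=|\cdot|$ shows that $|D_z\chi|$ has mass $|Du|(V\times\Rk)$ over $V\times(0,+\infty)$. The mass of $|D_t\chi|$ over $V\times(\delta,+\infty)$ is at most $\|u\|_{L^1(V\times\Rk)}/\delta$. Hence $D\chi$ is locally finite over $U$, and \eqref{eq:fibre} gives $L\in BV_\loc(U)$. We disintegrate
\[
\mu:=(D_w\chi,|D_y\chi|)=\lambda\otimes\mu_w,\qquad\mu_w=(\alpha_w,\beta_w).
\]
By \eqref{eq:fibre} and \eqref{eq:slice},
\begin{equation}\label{eq:push}
\pi_\#\mu=(DL,P\,dw),\qquad\text{and}\qquad\alpha_w(\Rk)=\nabla L(w),\quad\beta_w=|D\chi_{E_w}|\quad\text{for a.e.\ }w .
\end{equation}

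We first estimate the energy of the symmetric subgraph.

\begin{lemma}\label{lem:sym}
We have $\chi^\sigma\in BV_\loc(U\times\Rk)$ and, for every open $W\subset U$,
\[
\int_{W\times\Rk}F_f(D\chi^\sigma)\le\int_W\Ft\bigl(DL,p(L)\,dw\bigr).
\]
\end{lemma}

\begin{proof}
Let $s(y)=\omega_k|y|^k$ and $h(w,y)=L(w)-s(y)$, so that $\chi^\sigma=\chi_{\{h>0\}}$ by \eqref{eq:levels}. Since $|\nabla s|=p(s)$ a.e.,
\[
F_f(Dh)=\Ft\bigl(\nabla L(w),p(s(y))\bigr)\,dw\,dy+\Ft(D^sL,0)\otimes dy .
\]
We have $h^\pm=L^\pm-s$, and $s$ carries $dy$ to Lebesgue measure on $(0,+\infty)$. Therefore $\int_{\Rk}\gamma_j(w,y)\,dy\le1$. Moreover, for a.e.\ $w$, the weight $\gamma_j(w,y)=\phi_j'(L(w)-s(y))$ vanishes unless $s(y)<L(w)$, and in that case $p(s(y))\le p(L(w))$. It follows that
\[
\pi_\#\bigl(\gamma_jF_f(Dh)\bigr)\le\Ft\bigl(\nabla L,p(L)\bigr)\,dw+\Ft(D^sL,0)=\Ft\bigl(DL,p(L)\,dw\bigr).
\]
The same computation with the Euclidean norm in place of $F_f$ gives $\pi_\#(\gamma_j|Dh|)\le|DL|+p(L)\,dw$, which is locally finite. We conclude by \eqref{eq:smooth}.
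\end{proof}

\begin{proposition}\label{prop:chain}
We have $\us\in BV(V\times\Rk)$ for every open $V\Subset\Omega'$. For every open $V\subset\Omega'$,
\begin{equation}\label{eq:chain}
J_f(\us;V\times\Rk)\le\int_{V\times(0,+\infty)}\Ft\bigl(DL,p(L)\,dw\bigr)\le J_f(u;V\times\Rk).
\end{equation}
\end{proposition}

\begin{proof}
The isoperimetric inequality, \eqref{eq:push} and \eqref{eq:jensen} give, as measures on $U$,
\begin{equation}\label{eq:measures}
\Ft\bigl(DL,p(L)\,dw\bigr)\le\Ft(DL,P\,dw)=\Ft(\pi_\#\mu)\le\pi_\#\Ft(\mu)=\pi_\#F_f(D\chi).
\end{equation}
By Lemma~\ref{lem:graph}, this yields the second inequality in \eqref{eq:chain}. Combining it with Lemma~\ref{lem:sym} for $f=|\cdot|$, we see that $|D_z\chi^\sigma|$ has mass at most $|Du|(V\times\Rk)$ over $V\times(0,+\infty)$. Since $\us$ and $u$ have the same integral on $V\times\Rk$, Lemma~\ref{lem:graph} gives $\us\in BV(V\times\Rk)$ when $V\Subset\Omega'$. The first inequality now follows from Lemmas~\ref{lem:graph} and \ref{lem:sym}.
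\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Apply \eqref{eq:chain} with $V\Subset\Omega'$ and with the integrand $(|\zeta|-m)^+$, whose recession function is $|\zeta|$. The last term is $\int_{V\times\Rk}(|\nabla u|-m)^+dz$, which tends to $0$ as $m\to+\infty$. The first term is at least $|D^s\us|(V\times\Rk)$. Hence $D^s\us=0$, and $\us\in\sobo(\Os)$. Inequality \eqref{eq:PS} follows from \eqref{eq:chain} with the given $f$ and $V=\Omega'$.
\end{proof}

For the integrand $(|\zeta|-m)^+$, the middle term of \eqref{eq:chain} is at least the integral of $p(L)$ over the part of $V\times(0,+\infty)$ where $\partial_tL=0$. So the same limit shows that
\begin{equation}\label{eq:full}
u\in\sobo(\Omega)\quad\Longrightarrow\quad\partial_tL<0\quad\text{a.e.\ in }\{L>0\}.
\end{equation}

We come to the equality cases. Let
\[
G=\{w\in U:L(w)>0,\ \partial_tL(w)<0\},\qquad G_x=\{t:(x,t)\in G\}.
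\]
When $\Omega$ satisfies \eqref{eq:om1}, we also define the first moment and, where $L>0$, the barycentre of $E_w$:
\[
Q(w)=\int_{E_w}y\,dy,\qquad b(w)=\frac{Q(w)}{L(w)} .
\]
By \eqref{eq:fibre} applied to $y\chi$, we have $Q\in BV_\loc(U;\Rk)$ and $\nabla Q(w)=\int y\otimes d\alpha_w(y)$ for a.e.\ $w$.

\begin{lemma}\label{lem:balls}
Let $f$ be strictly convex and assume \eqref{eq:extremal}. Then $E_w$ is equivalent to a ball for a.e.\ $w\in G$. If \eqref{eq:om1} holds, then also
\begin{equation}\label{eq:key}
\nabla Q=b\otimes\nabla L\qquad\text{a.e.\ in }G .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:extremal}, the three terms of \eqref{eq:chain} with $V=\Omega'$ are finite and equal. Hence the measures in \eqref{eq:measures} coincide. Comparing their densities, we get for a.e.\ $w\in U$
\begin{equation}\label{eq:densities}
\Ft\bigl(\nabla L(w),p(L(w))\bigr)=\Ft\bigl(\nabla L(w),P(w)\bigr)=\int_{\Rk}\Ft(\mu_w).
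\end{equation}
For $w\in G$ the function $\Ft(\nabla L(w),\cdot)$ is finite, even and strictly convex, hence strictly increasing on $[0,+\infty)$. So the first equality gives $P(w)=p(L(w))$, and $E_w$ is equivalent to a ball. By the second equality and Lemma~\ref{lem:strict}, $\mu_w=(\nabla L(w),P(w))\,\rho_w$ for a probability measure $\rho_w$. The last component shows that $\rho_w=\beta_w/P(w)$. By \eqref{eq:push} this is the uniform measure on the boundary of the ball, whose mean is the centre $b(w)$. Therefore
\[
\nabla Q(w)=\int y\otimes d\alpha_w=\Bigl(\int y\,d\rho_w\Bigr)\otimes\nabla L(w)=b(w)\otimes\nabla L(w).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:centre}
Let $f$ be strictly convex. Assume \eqref{eq:extremal}, \eqref{eq:om1}, \eqref{eq:om2}, and \eqref{eq:crit} for $u$ or for $\us$. Let $c(x)$ be the barycentre of $\Omega_x$.
\begin{enumerate}
\item[(a)] For a.e.\ $x\in\Omega'$ we have $M(x)>0$ and $u_x>0$ a.e.\ in $\Omega_x$. Moreover, on $[0,M(x))$ the function $L(x,\cdot)$ is locally absolutely continuous and $b(x,\cdot)\equiv c(x)$.
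\item[(b)] If $|G_x|>0$ for a.e.\ $x\in\Omega'$, then $c$ is equivalent to a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $u$ satisfies \eqref{eq:crit}. Each $\Omega_x$, $x\in\Omega'$, has positive measure, so $M(x)>0$ for a.e.\ $x$. By \eqref{eq:slice}, for a.e.\ $x$ we also have $\nabla u_x\ne0$ a.e.\ in $\Omega_x\cap\{u_x<M(x)\}$. Then \eqref{eq:null} gives
\[
|\Omega_x\cap u_x^{-1}(N)|=0\qquad\text{for every null set }N\subset[0,M(x)).
\]
These two conclusions depend only on the distribution of $u_x$ in $\Omega_x$, which is also that of $\us_x$ in $\Os_x$. So they follow equally from \eqref{eq:crit} for $\us$.

Consequently $L(x,\cdot)$ is locally absolutely continuous on $[0,M(x))$, and $u_x>0$ a.e.\ in $\Omega_x$. In particular $b(x,0)=c(x)$. Since the sets $E_{(x,t)}$ are nested,
\[
|Q(x,t)-Q(x,t')|\le R\,|L(x,t)-L(x,t')| .
\]
Hence $Q(x,\cdot)$ and $b(x,\cdot)$ are locally absolutely continuous on $[0,M(x))$ too. For a.e.\ $x$, the identity $\partial_tQ=b\,\partial_tL$ holds a.e.\ in $G_x$ by \eqref{eq:key} and \eqref{eq:slice}. It also holds a.e.\ in $(0,M(x))\setminus G_x$, where both sides vanish by the last inequality. Thus $\partial_tb=(\partial_tQ-b\,\partial_tL)/L=0$ a.e., and $b(x,\cdot)\equiv c(x)$.

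(b) Write $c=q/\ell$, where $\ell(x)=|\Omega_x|$ and $q(x)=\int_{\Omega_x}y\,dy$. These functions are bounded, and by \eqref{eq:fibre}
\[
D\ell=\pi_\#D_x\chi_\Omega,\qquad Dq=\pi_\#(y\otimes D_x\chi_\Omega).
\]
If $N\subset\Omega'$ is null, then $|D_y\chi_\Omega|(N\times\Rk)=0$ by \eqref{eq:slice}, and so $|D\chi_\Omega|(N\times\Rk)=0$ by \eqref{eq:om2}. Therefore $\ell$ and $q$ belong to $W^{1,1}_\loc(\Omega')$. Since $\Omega$ is open, $\ell$ is locally bounded away from zero. Hence $c\in W^{1,1}_\loc(\Omega';\Rk)$.

By (a), $Q(x,t)=c(x)L(x,t)$ a.e.\ in $U$. We differentiate along lines parallel to the $x_i$-axes, as \eqref{eq:slice} allows, and obtain
\[
\nabla_xQ=c\otimes\nabla_xL+L\,\nabla c\qquad\text{a.e.\ in }U .
\]
Comparison with \eqref{eq:key} gives $\nabla c(x)=0$ for a.e.\ $(x,t)\in G$. Since $|G_x|>0$ for a.e.\ $x$, we get $\nabla c=0$ a.e.\ in $\Omega'$. As $\Omega'$ is connected, $c$ is constant.
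\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
By \eqref{eq:full}, the set $G$ is equivalent to $\{L>0\}=\{0<t<M(x)\}$. So (i) follows from Lemma~\ref{lem:balls}. Under the assumptions of (ii), Lemma~\ref{lem:centre}(a) gives $|G_x|=M(x)>0$ for a.e.\ $x$. By both parts of that lemma, almost all the balls $E_w$ have the same centre $c$. In view of \eqref{eq:levels}, this means that $\chi(w,y)=\chi^\sigma(w,y-c)$ a.e. Integrating in $t$ gives $u(x,y)=\us(x,y-c)$ a.e.
\end{proof}

\section{\texorpdfstring{The $BV$ case}{The BV case}}\label{sec:bv}

Theorem~\ref{thm:ineqbv} is contained in Proposition~\ref{prop:chain}, since $\Os\subset C$ and $J_f(u;C)=J_f(u;\Omega)$. In the equality case the only new feature is that \eqref{eq:full} may fail.

\begin{proof}[Proof of Theorem~\ref{thm:eqbv}]
\step{1} Suppose that $f_\infty$ is finite and strictly increasing in $|\eta|$. Then $\Ft(\nabla L(w),\cdot)$ is strictly increasing on $[0,+\infty)$ also where $\partial_tL(w)=0$. Hence \eqref{eq:densities} gives $P=p(L)$ a.e.\ in $U$, and (i) follows from the isoperimetric theorem. From now on we drop this assumption on $f_\infty$ and make the assumptions of (ii).

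\step{2} We claim that, for a.e.\ $x\in\Omega'$, the function $L(x,\cdot)$ is not constant on $[0,M(x))$. Since $|Du|(C\setminus\Omega)=0$, formula \eqref{eq:slice} gives $|Du_x|(\Rk\setminus\Omega_x)=0$ for a.e.\ $x$. If $L(x,\cdot)$ were constant, then by Lemma~\ref{lem:centre}(a) we would have $u_x=M(x)>0$ a.e.\ in the open set $\Omega_x$. Thus $|Du_x|(\Omega_x)=0$ as well, and $u_x$ would be a positive constant on all of $\Rk$. This is impossible, since $u_x$ vanishes outside the bounded set $\Omega_x$.

As $L(x,\cdot)$ is locally absolutely continuous on $[0,M(x))$, the claim gives $|G_x|>0$ for a.e.\ $x$. By Lemma~\ref{lem:centre}(b), $c$ is constant.

\step{3} Let $T_x$ be the set of those $t\in[0,M(x))$ for which $E_{(x,t)}$ is equivalent to a ball centred at $c$. For a.e.\ $x$, Lemmas~\ref{lem:balls} and \ref{lem:centre} show that $T_x$ contains almost all of $G_x$. So $\partial_tL(x,\cdot)=0$ a.e.\ in $[0,M(x))\setminus T_x$ and, by absolute continuity, $L(x,\cdot)$ maps this set onto a null set. By Step 2, the image of $[0,M(x))$ is a non-degenerate interval. Therefore the image of $T_x$ is dense in it.

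Given $t\in[0,M(x))$, choose $t_j\in T_x$ with $L(x,t_j)\to L(x,t)$. Since the level sets are nested,
\[
|E_{(x,t)}\,\triangle\,E_{(x,t_j)}|=|L(x,t)-L(x,t_j)|\to0 .
\]
Thus $E_{(x,t)}$ is a limit in measure of balls centred at $c$, and so $t\in T_x$. Hence $\chi(w,y)=\chi^\sigma(w,y-c)$ a.e., and integration in $t$ proves (ii).
\end{proof}

\end{document}
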